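\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,enumitem}
\usepackage[colorlinks]{hyperref}
\setlist[enumerate]{format=\normalfont}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\newtheorem{setup}[thm]{Setup}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\F}{\mathsf{F}}
\newcommand{\D}{\mathrm{D}}
\newcommand{\Db}{\mathrm{D}^{\mathrm b}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\LL}{\mathbf{L}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\coh}{coh}

\begin{document}
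\title{Braiding of 3-fold Flops via Graph Closures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Donovan and Wemyss that the flop functors of a Gorenstein terminal $3$-fold satisfy the relations of a Deligne groupoid, so that the fundamental group of a complexified hyperplane complement acts on the derived category. We show that the composition along any minimal path is pull--push along the closure of the graph of the birational map, which depends only on the endpoints. The argument starts from the Bridgeland--Chen theorem for a single flop, and needs no noncommutative algebras, mutation or moduli spaces. It also produces the hyperplane arrangement, and applies when the curves do not flop individually.
\end{abstract}
\maketitle

\section{Introduction}

A flop of $3$-folds with Gorenstein terminal singularities induces an equivalence of derived categories \cite{B,C}. When several curves are contracted, two birational models are usually joined by many chains of flops, and one would like to know which chains give the same equivalence. Donovan and Wemyss \cite{DW} proved that the flop functors obey braid relations, of lengths prescribed by a real hyperplane arrangement $\cH$. In this paper:
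\begin{enumerate}
\item We compute the Fourier--Mukai kernel of a composition of flop functors along a run of the minimal model program.
\item We deduce the braid relations and the group action of \cite{DW}, reproving along the way that the ample cones of the models are the chambers of a hyperplane arrangement.
\end{enumerate}

\subsection{Motivation}
Consider the Atiyah flop of a curve $C$, with flop functor $\F$, and let $I_x$ be the ideal sheaf of a point of $C$. Then $\F(I_x)$ is a sheaf, one of the perverse ideal sheaves of \cite[\S3]{B}. It contains $\cO_{C^+}(-1)$, which a second flop shifts into degree $-1$, and so $\F\F(I_x)$ is not a sheaf.

We will see that doubling back is the only danger: along a path that crosses no hyperplane twice, every $I_x$ remains a sheaf. These sheaves then form a flat family, and a flat family is determined by its restriction to the complement of the curves. There the flops do nothing, so the kernel cannot depend on the path.

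\subsection{Group Actions and Graph Closures}
Let $f\colon X\to Y$ be a flopping contraction of quasi-projective $3$-folds with $n$ exceptional curves, where $X$ is Gorenstein terminal. The arrangement $\cH$ in $\mathbb{R}^n$ and its Deligne groupoid are recalled in \S\ref{sec arrangement}. For the next three statements, assume that the curves flop individually. The first two are \cite[1.1, 1.2]{DW}.

\begin{thm}[=\ref{two curves}]\label{intro two}
Let $n=2$, let $d=|\cH|$, and let $\F$ be the functor that flops both curves at once. Then
\[
\underbrace{\F_1\circ\F_2\circ\F_1\circ\cdots}_{d}\;\cong\;\F\;\cong\;\underbrace{\F_2\circ\F_1\circ\F_2\circ\cdots}_{d}.
\]
Here $d=2$ for disjoint curves, and $d\geq3$ for curves that meet.
\end{thm}

\begin{thm}[=\ref{main}]\label{intro main}
For any $n$, sending each wall crossing to its flop functor defines a representation of the Deligne groupoid of $\cH$. In particular it defines a homomorphism
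\[
\pi_1(\mathbb{C}^n\backslash\cH_{\mathbb{C}})\to\Aut\Db(\coh X).
\]
\end{thm}

Both come from the following formula.

\begin{thm}[=\ref{main}\eqref{main 1}]\label{intro graph}
Let $X'$ and $X''$ be iterated flops of $X$, and let $X'\xleftarrow{p}\Gamma\xrightarrow{q}X''$ be the closure of the graph of $X'\dashrightarrow X''$. The composition of flop functors along any minimal positive path from $X'$ to $X''$ is isomorphic to $\R q_*\LL p^*$.
\end{thm}

In \S\ref{sec spaces} we remove the assumption that the curves flop individually, and allow arbitrary singularities away from them. The whole fundamental group then acts, and in particular so does the subgroup of \cite[1.5]{DW}. The deformation-theoretic twist functors of \cite{DW} are a separate matter, and are not treated here.

\subsection{Earlier Work}
The proof in \cite{DW} tracks moduli of quiver representations under mutation to obtain the two-curve relation on the formal fibre. It lifts this to an affine base and then to $X$, and reduces the general case to codimension-two walls. The simplest later proof that we know is due to Hirano and Wemyss \cite[4.6]{HW1}, \cite[\S4]{HW2}. They use the order on tilting modules to show that the mutation functors along a minimal path compose to the functor of a single tilting module. That argument is complete local, and both proofs rely on the Homological MMP \cite{W} to identify flops with mutations and to supply the chamber structure. Namanya \cite{N} globalises the local theory using bimodule cones, obtaining group actions without passing to subgroups.

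The proof below replaces this machinery by the three short arguments of \S\ref{sec compositions}, which take place on the $3$-folds themselves. Its main inputs are the theorem for one flop and the termination of flops. Several of its ideas have precedents. Proposition \ref{amplitude} is a version, for the null category, of the result \cite[1.4]{HW1} that a minimal chain is a tilt at one torsion pair, and \ref{signs}\eqref{signs 2} is a standard property of such tilts. Toda \cite{T} followed hearts across the walls of ample cones. The degree computation \ref{one flop more}\eqref{one flop more 2} is Bridgeland's \cite[(4.6)]{B}, and \ref{kernel} is modelled on Chen's use of flatness to find the kernel of one flop \cite[4.2]{C}. Graph closures appear as kernels for braid group actions in the work of Bezrukavnikov and Riche on Springer resolutions \cite{BR}. We have not found \ref{intro graph} in the literature.

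\subsection{Conventions}
The ground field is $\mathbb{C}$, $3$-folds may be disconnected, and divisors are Cartier. We write $\Db(X)$ for $\Db(\coh X)$, and $\D^{[a,b]}$ for the complexes with cohomology in degrees $[a,b]$. If a nonzero complex $G$ has its lowest and highest cohomology sheaves in degrees $a$ and $b$, then truncation gives \emph{nonzero} morphisms
\begin{equation}\label{edge}
H^a(G)[-a]\to G\qquad\text{and}\qquad G\to H^b(G)[-b].
\end{equation}
The letters $a$ and $b$ have this meaning whenever \eqref{edge} is invoked.

\section{Setting and Notation}

This section collects what we need about a single flop.

\subsection{Flops and Models}

\begin{setup}\label{setup}
Let $f\colon X\to Y$ be a \emph{flopping contraction}: a projective birational morphism of normal quasi-projective $3$-folds, whose exceptional locus consists of finitely many $K_X$-trivial curves $C_1,\dots,C_n$. Assume that $X$ is Gorenstein terminal. Write $U\subseteq Y$ for the open set over which $f$ is an isomorphism.
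\end{setup}

In this setup $\R f_*\cO_X=\cO_Y$ and each $C_i\cong\mathbb{P}^1$. If $f$ factors through a flopping contraction $g\colon X\to Z$, then $g$ has a flop $g^+\colon X^+\to Z$, on which $g$-ample divisors become $g^+$-anti-ample, and $X^+\to Y$ again satisfies \ref{setup} \cite[\S6.2]{KM}. A \emph{model} is a variety over $Y$ obtained from $X$ by a chain of such flops. Every model contains $U$, with complement of codimension two. Everything said about $X$ applies to any model, and we decorate the notation accordingly.

\subsection{The Null Category}
Set
\[
\cA=\cA_f:=\{E\in\coh X\mid \R f_*E=0\}.
\]
This category is closed under kernels, cokernels and extensions. It has finite length, and its simple objects are the sheaves $S_i:=\cO_{C_i}(-1)$; see \cite[3.5.8]{V} and \cite[\S2]{BB}. In particular $\cA_g$ consists of those objects of $\cA$ that are supported on the curves contracted by $g$.

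The fibres of $f$ have dimension at most one, so for $G\in\Db(X)$ there are exact sequences
\begin{equation}\label{leray}
0\to \R^1f_*H^{m-1}(G)\to \R^mf_*G\to f_*H^m(G)\to0.
\end{equation}
Thus $\R f_*G=0$ if and only if every $H^m(G)$ lies in $\cA$. For such a $G$ and a divisor $D$, put
\[
D\cdot G:=\chi(\cO_X(-D),G).
\]
This is additive on triangles, and $D\cdot S_i=D\cdot C_i$.

\subsection{One Flop}
Let $p$ and $q$ be the projections from $X\times_ZX^+$ to $X$ and $X^+$. The \emph{flop functor} is $\F:=\R q_*\LL p^*$. It commutes with \'etale base change on $Z$, and so is the identity away from the flopped curves.

\begin{thm}[Bridgeland, Chen, Van den Bergh]\label{one flop}
With notation as above,
\begin{enumerate}
\item\label{one flop 1} $\F\colon\Db(X)\to\Db(X^+)$ is an equivalence.
\item\label{one flop 2} $\R g^+_*\circ\F\cong\R g_*$, and the natural map $\cO_{X^+}\to\F(\cO_X)$ is an isomorphism.
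\item\label{one flop 3} $\F(\cA_g)=\cA_{g^+}[1]$.
\end{enumerate}
\end{thm}

For smooth $X$ see \cite[\S4]{B}. In general \eqref{one flop 1} is \cite[1.1, 4.2]{C}. Parts \eqref{one flop 2} and \eqref{one flop 3} hold because, by \cite{BB}, $\F$ is inverse to the equivalence of \cite[4.4.2]{V}, which preserves the structure sheaf and the pushdown, and takes ${}^{-1}\mathrm{Per}(X^+/Z)$ to ${}^{0}\mathrm{Per}(X/Z)$.

\begin{lemma}\label{one flop more}
With notation as above,
\begin{enumerate}
\item\label{one flop more 1} If $g$ does not contract $C_i$, then $\F(S_i)\in\cA^+$.
\item\label{one flop more 2} The strict transform $D^+$ of a divisor $D$ is Cartier, and $D^+\cdot\F(G)=D\cdot G$ whenever $\R f_*G=0$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) The cohomology sheaves of $G=\F(S_i)$ lie in $\cA^+$. For $m\neq0$ the sheaf $H^m(G)$ is supported on the flopped curves, so it is $\F(B_m)[-1]$ for some $B_m\in\cA_g$. Apply $\F^{-1}$ to \eqref{edge}. If $b>0$ we get a nonzero map $S_i\to B_b[-b-1]$, which is impossible. If $a<0$ we get a nonzero map $B_a[-a-1]\to S_i$. Then $a=-1$ and the simple object $S_i$ is a quotient of $B_a$, although $C_i$ is not in the support of $B_a$. Hence $a=b=0$.

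(2) The complex $P=\F(\cO_X(-D))$ is perfect, since perfect complexes are characterised by the vanishing of $\Hom(P,E[m])$ for each bounded $E$ and $m\gg0$. The line bundle $\det P$ agrees with $\cO_X(-D)$ on $U$, so it is $\cO_{X^+}(-D^+)$. Riemann--Roch on $\mathbb{P}^1$ gives $\chi(P,S^+_j)=D^+\cdot C_j^+$ for all $j$. By additivity, $D^+\cdot\F(G)=\chi(P,\F(G))=D\cdot G$.
\end{proof}

From now on, a divisor and its strict transforms are denoted by the same letter.

\section{On Compositions of Flop Functors}\label{sec compositions}

Throughout this section we fix a chain of flops between models
\[
X=X_0\dashrightarrow X_1\dashrightarrow\cdots\dashrightarrow X_r=X',
\]
each of which may flop several curves, and write $\Phi\colon\Db(X)\to\Db(X')$ for the composition of the flop functors. By \ref{one flop}, $\R f'_*\circ\Phi\cong\R f_*$ and $\Phi(\cO_X)\cong\cO_{X'}$.

\begin{defin}\label{directed}
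The chain is \emph{directed} if there is an $f'$-ample divisor $D$ on $X'$ which, for each $k$, has positive degree on the curves of $X_k$ created by the $k$th flop.
\end{defin}

\subsection{Tracking the Null Category}

\begin{lemma}\label{signs}
Suppose that $\Phi(\cA)\subseteq\D^{[-1,0]}$. Then
\begin{enumerate}
\item\label{signs 1} $\Phi^{-1}(\cA')\subseteq\D^{[0,1]}$.
\item\label{signs 2} Each $\Phi(S_i)$ lies either in $\cA'$ or in $\cA'[1]$.
\item\label{signs 3} If $E\in\coh X$ is torsion-free and $\R^1f_*E=0$, then $\Phi(E)$ is a sheaf.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Let $0\neq B\in\cA'$. The cohomology sheaves of $G=\Phi^{-1}(B)$ lie in $\cA$, and \eqref{edge} gives nonzero maps $\Phi(H^aG)[-a]\to B$ and $B\to\Phi(H^bG)[-b]$. The source of the first lies in degrees $\leq a$, so $a\geq0$. The target of the second lies in degrees $\geq b-1$, so $b\leq1$.

(2) There is a triangle $B_1[1]\to\Phi(S_i)\to B_0$ with $B_0,B_1\in\cA'$. Applying $\Phi^{-1}$ gives a triangle $G_1\to S_i\to G_0$, where $G_1\in\D^{[-1,0]}$ and $G_0\in\D^{[0,1]}$ by (1). The long exact sequence shows that this is a short exact sequence in $\cA$. As $S_i$ is simple, either $G_0$ or $G_1$ is zero.

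(3) Put $G=\Phi(E)$, so that $\R f'_*G=f_*E$ is a torsion-free sheaf. The left-hand terms of \eqref{leray} are torsion, hence zero, and it follows that $H^m(G)\in\cA'$ for all $m\neq0$. Apply $\Phi^{-1}$ to \eqref{edge}, and use (1). If $b>0$, we get a nonzero map from $E$ to a complex in positive degrees. If $a<0$, we get a nonzero map to $E$ from a complex in degrees $\leq0$ with torsion cohomology. Neither can exist.
\end{proof}

\begin{prop}\label{amplitude}
If the chain is directed, then $\Phi(\cA)\subseteq\D^{[-1,0]}$.
\end{prop}
\begin{proof}
We induct on $r$, the case $r=0$ being trivial. Write $\Phi=\Psi\circ\F$, where $\F$ is the functor of the first flop $X\xrightarrow{g}Z\xleftarrow{g^+}X^+$. The rest of the chain is directed, so $\Psi(\cA^+)\subseteq\D^{[-1,0]}$. It is enough to check that each $\Phi(S_i)$ lies in $\D^{[-1,0]}$.

If $g$ does not contract $C_i$, this follows from \ref{one flop more}\eqref{one flop more 1}. Otherwise $\F(S_i)\in\cA_{g^+}[1]$, so it is enough to show that $\Psi(S_j^+)\in\cA'$ for each curve $C_j^+$ contracted by $g^+$. With $D$ as in \ref{directed}, \ref{one flop more}\eqref{one flop more 2} gives
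\[
D\cdot\Psi(S_j^+)=D\cdot C_j^+>0.
\]
Since $D$ is $f'$-ample, this rules out $\Psi(S_j^+)\in\cA'[1]$, and we conclude by \ref{signs}\eqref{signs 2}.
\end{proof}

\subsection{The Kernel}
Let $\Delta\subseteq U\times X'$ be the graph of the inclusion $U\hookrightarrow X'$, and let $\Gamma$ be its closure in $X\times X'$. Let $K$ be the convolution of the kernels of the flop functors, so that $\Phi$ is the Fourier--Mukai functor with kernel $K$. This complex is bounded above, and it has coherent cohomology since all the supports involved are proper over $Y$.

\begin{prop}\label{kernel}
If $\Phi(I_x)$ is a sheaf for the ideal $I_x$ of every closed point $x\in X$, then $K\cong\cO_\Gamma$.
\end{prop}
\begin{proof}
The pushforward of $K$ to $X'$ is $\Phi(\cO_X)\cong\cO_{X'}$, so adjunction gives a map $s$ and a triangle
\[
J\to\cO_{X\times X'}\xrightarrow{s}K\to.
\]
Let $i_x$ be the inclusion of $\{x\}\times X'$. Then $\LL i_x^*s$ is the image under $\Phi$ of $\cO_X\to\cO_x$, so $\LL i_x^*J\cong\Phi(I_x)$ is a sheaf for every $x$.

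It is standard that $J$ is then a sheaf, flat over $X$. Indeed, Nakayama's lemma shows that $J$ has no cohomology in positive degrees. The triangle $\tau_{<0}J\to J\to H^0(J)$ gives $\LL_1i_x^*H^0(J)=0$, so $H^0(J)$ is flat over $X$ by the local criterion. The same triangle now gives $\LL i_x^*\tau_{<0}J=0$ for all $x$, and so $\tau_{<0}J=0$.

Let $j\colon U\times X'\hookrightarrow X\times X'$. Every quasi-coherent sheaf $M$ that is flat over $X$ satisfies $M=j_*j^*M$. To see this, take an affine chart $\Spec A$ of $X$, and functions $t_k$ cutting out the complement of $U$. This complement has codimension two, so by normality
\[
0\to A\to\textstyle\bigoplus_k A_{t_k}\to\bigoplus_{k,l}A_{t_kt_l}
\]
is exact, and it remains so after tensoring with a flat module.

Hence $J\to\cO_{X\times X'}$ is obtained by applying $j_*$ to its restriction to $U\times X'$. There $K$ restricts to $\cO_\Delta$, and $s$ is surjective because $H^1(J)=0$, so $J$ restricts to the ideal $I_\Delta$. Thus $J\to\cO_{X\times X'}$ is the inclusion of $j_*I_\Delta=I_\Gamma$, whose cone is $\cO_\Gamma$.
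\end{proof}

Combining the above gives the result from which all the relations will follow.

\begin{thm}\label{graph}
Suppose that the chain becomes directed after base change along an \'etale map $V\to Y$ whose image contains $Y\backslash U$. Then $\Phi\cong\R q_*\LL p^*$, where $X\xleftarrow{p}\Gamma\xrightarrow{q}X'$ are the projections.
\end{thm}
\begin{proof}
The sheaf $I_x$ is torsion-free, and $\R^1f_*I_x=0$ since $f_*\cO_X\to f_*\cO_x$ is onto. By \ref{amplitude} and \ref{signs}\eqref{signs 3}, $\Phi(I_x)$ becomes a sheaf over $V$. It is also a sheaf over $U$, so \ref{kernel} applies.
\end{proof}

\section{Braid Relations and Group Actions}

It remains to see that minimal paths in $\cH$ give directed chains. We first construct $\cH$.

\subsection{The Hyperplane Arrangement}\label{sec arrangement}
For a divisor $D$ put $\vartheta_i:=D\cdot C_i$, and assume for now that
\begin{equation}\label{star}
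\vartheta\colon\Pic X\otimes\mathbb{R}\to\mathbb{R}^n\ \text{ is surjective.}
\end{equation}
For each $i$, some divisor has degree zero on $C_i$ and positive degree on the other curves. By the basepoint-free theorem \cite[3.24]{KM} it defines a contraction of $C_i$ alone, which we can flop. By \ref{one flop}\eqref{one flop 3} the flop creates one curve $C_i^+$, and $\F(S_i)=S_i^+[1]$. For $j\neq i$ let $C_j^+$ be the strict transform of $C_j$. The sheaf $\F(S_j)\in\cA^+$ agrees with $S_j$ away from $C_i^+$, so its composition factors are $S_j^+$ and some number $b_j\geq0$ of copies of $S_i^+$. By \ref{one flop more}\eqref{one flop more 2}, strict transform acts on degrees by
\begin{equation}\label{wall}
\vartheta_i^+=-\vartheta_i,\qquad\vartheta_j^+=\vartheta_j+b_j\vartheta_i\quad(j\neq i).
\end{equation}

More generally, \ref{one flop more}\eqref{one flop more 2} shows that for any flop, strict transform is dual to the isomorphism $K_0(\cA)\cong K_0(\cA^+)$. So every model $X'$ satisfies \eqref{star}, and its relative ample cone is an open simplicial cone $\sigma(X')\subseteq\mathbb{R}^n$. Distinct models have disjoint cones, since $X'=\Proj_Y\bigoplus_m\cO_Y(mD)$ for any divisor $D$ in $\sigma(X')$. By \eqref{wall}, models that differ by the flop of one curve have cones with a common facet. Define $\cH$ to be the set of hyperplanes $\{D\cdot C=0\}$, where $C$ runs over the exceptional curves of all models.

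Recall that a \emph{positive path} in a finite arrangement is a sequence of successively adjacent chambers. It is \emph{minimal} if no shorter one has the same endpoints, or equivalently if it crosses no hyperplane twice \cite[4.2]{Pa}. The \emph{Deligne groupoid} is generated by an arrow for each ordered pair of adjacent chambers, subject to identifying minimal positive paths with the same endpoints. Its vertex groups are isomorphic to $\pi_1(\mathbb{C}^n\backslash\cH_{\mathbb{C}})$, where $\cH_{\mathbb{C}}$ is the union of the complexified hyperplanes \cite{D,S,Pa}.

The first part of the following is known \cite{Pi,W}, but \S\ref{sec compositions} gives a direct proof.

\begin{prop}\label{arrangement}
Under assumption \eqref{star},
\begin{enumerate}
\item\label{arrangement 1} $\cH$ is finite, and its chambers are the cones $\sigma(X')$. In particular $\cH$ is simplicial, and crossing a wall flops one curve.
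\item\label{arrangement 2} The chain of flops along a minimal positive path is directed.
\end{enumerate}
\end{prop}
\begin{proof}
(1) Given a model $X'$ and a divisor $D$, flop one $D$-negative curve at a time for as long as possible. Sequences of $D$-flops of terminal $3$-folds terminate \cite[6.19]{KM}, so we reach a model whose closed cone contains $D$.

If $D\in\sigma(X'')$, then this model is $X''$ and the chain is directed. By \ref{amplitude} and \ref{signs}\eqref{signs 2}, each $S'_i$ is sent to a nonzero object of $\cA''$ or $\cA''[1]$. By \ref{one flop more}\eqref{one flop more 2}, the degree on $C_i'$ therefore vanishes nowhere on $\sigma(X'')$. Hence no member of $\cH$ meets any of the cones.

Now take $X'=X$ and $D\in-\sigma(X)$. Every member of $\cH$ strictly separates $D$ from $\sigma(X)$. It therefore separates two consecutive cones of the chain, and so is spanned by their common facet. Thus $\cH$ is finite. Each cone is bounded by members of $\cH$ and meets none, so is a chamber. Every chamber arises, since the closed cones contain all divisor classes.

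(2) Choose a divisor $D$ in the last chamber. If the $k$th flop creates the curve $C^+$, then at that step the path enters the half-space of classes positive on $C^+$. It never crosses that hyperplane again, so $D\cdot C^+>0$.
\end{proof}

In general, \eqref{star} holds \'etale locally. Choose a hyperplane section $H$ of $X$ that contains no $C_i$ and avoids the points where the curves meet. Since $H$ is finite over $Y$, each $y\in Y\backslash U$ has an affine \'etale neighbourhood $V_y$ over which $H$ splits into disjoint pieces, each with at most one point above $y$. Among these is, for each $C_i$ above $y$, a divisor meeting $C_i$ and no other curve. Shrink $V_y$ until just one of its points lies over $Y\backslash U$, and set $V:=\bigsqcup V_y$. Then $X_V\to V$ satisfies \eqref{star}, and we define $\cH$ to be its arrangement. This is the product of the arrangements of the $V_y$.

\begin{remark}\label{dictionary}
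This is the arrangement of \cite{DW}, where it is described by King stability on the formal fibres. We explain the translation, which is needed only to compare statements. The chambers there are obtained from positive orthants by co-ordinate changes of the form \eqref{wall}, with the $b_j$ read from exchange sequences $0\to N_i\to\bigoplus_{j\neq i}N_j^{\oplus b_j}\to N_i^+$ \cite[\S3.1]{DW}. Here $N_0$ is free, the classes $\det N_j^*$ for $j>0$ form the basis dual to the curves, and $N_i^+$ replaces $N_i$ on the flop \cite[4.2]{W}. The sequence is short exact off the closed point, so taking determinants shows that these co-ordinate changes are again strict transform.
\end{remark}

In the next two subsections we assume that the curves \emph{flop individually}, meaning that all iterated flops of single curves exist as models over $Y$. This is automatic under \eqref{star}. A model is determined by its base change to $V$, so by \ref{arrangement}\eqref{arrangement 1} the models again correspond to the chambers of $\cH$.

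\subsection{Braiding: Two Curves}
We write $\F_i$ for the functor that flops the $i$th curve of any model.

\begin{thm}\label{two curves}
In the setup of \ref{setup}, suppose that $n=2$ and that the curves flop individually. Let $d=|\cH|$, and let $\F$ be the flop functor of $f$. Then
\[
\underbrace{\F_1\circ\F_2\circ\F_1\circ\cdots}_{d}\;\cong\;\F\;\cong\;\underbrace{\F_2\circ\F_1\circ\F_2\circ\cdots}_{d}.
\]
Moreover $d=2$ if $C_1\cap C_2=\emptyset$, and $d\geq3$ otherwise.
\end{thm}
\begin{proof}
The flop of $f$ is a directed chain of length one, ending in the chamber $-\sigma(X)$. The two minimal positive paths from $\sigma(X)$ to $-\sigma(X)$ have length $d$ and flop the two curves alternately. They are directed over $V$ by \ref{arrangement}\eqref{arrangement 2}, so the three functors are isomorphic by \ref{graph}.

By \eqref{wall}, the flop of $C_1$ has chamber $\{\vartheta_1<0,\ \vartheta_2+b_2\vartheta_1>0\}$. Hence $d=2$ if $b_2=0$, and $d\geq3$ otherwise. If the curves are disjoint then $\F_1(S_2)=S_2^+$, so $b_2=0$. If they meet, they do so in one reduced point, because $H^1(\cO_{C_1\cup C_2})=0$. A line bundle of degrees $(-1,0)$ on $C_1\cup C_2$ is then a non-split extension of $S_1$ by $S_2$. Thus $\Hom(S_1^+,\F_1S_2)=\Ext^1(S_1,S_2)\neq0$, and so $b_2>0$.
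\end{proof}

\subsection{Braiding: Any Number of Curves}
The general case needs no reduction to codimension-two walls.

\begin{thm}\label{main}
In the setup of \ref{setup}, suppose that the curves flop individually.
\begin{enumerate}
\item\label{main 1} The composition of flop functors along a minimal positive path from $\sigma(X')$ to $\sigma(X'')$ is pull--push along the closure of the graph of $X'\dashrightarrow X''$.
\item\label{main 2} The flop functors, taken up to isomorphism, define a representation of the Deligne groupoid of $\cH$.
\item\label{main 3} This restricts to a homomorphism $\pi_1(\mathbb{C}^n\backslash\cH_{\mathbb{C}})\to\Aut\Db(X)$.
\end{enumerate}
\end{thm}
\begin{proof}
Part (1) is \ref{arrangement}\eqref{arrangement 2} together with \ref{graph}. The flop functors are equivalences, and by (1) their composition along a minimal positive path depends only on its endpoints. These are the defining relations of the groupoid, which gives (2). For (3), take the vertex group at $\sigma(X)$.
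\end{proof}

\subsection{Curves that do not Flop Individually}\label{sec spaces}
Finally we relax the hypotheses, at the cost of allowing the intermediate models to be algebraic spaces.

\begin{thm}\label{spaces}
Let $f\colon X\to Y$ be a flopping contraction of quasi-projective $3$-folds, where $X$ is Gorenstein terminal near the exceptional curves. Then all iterated flops of single curves exist as algebraic spaces, their flop functors are equivalences, and the conclusions of \ref{two curves} and \ref{main} hold.
\end{thm}
\begin{proof}
Shrink $V$ so that $X_V$ is Gorenstein terminal, and put $U_V:=U\times_YV$. Each model $X'_V$ of $X_V$ is isomorphic to $V$ over $U_V$. Since $V\times_YV$ is covered by the diagonal and the preimage of $U$, the pair $(X'_V,U)$ descends along the \'etale cover $V\sqcup U\to Y$ to an algebraic space $X'$, proper over $Y$. The contractions descend in the same way. This constructs the flops, and recovers any that exist as varieties.

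Define the flop functors by the same formula as before. By gluing for quasi-coherent complexes \cite[1.4]{Bh}, restriction gives an equivalence of enhanced derived categories
\[
\D(X')\simeq\D(X'_V)\times_{\D(U_V)}\D(U).
\]
Boundedness and coherence can be checked on the right-hand side, so the same holds for $\Db$. A flop functor commutes with these restrictions. It is an equivalence over $V$ by \ref{one flop}, and the identity over $U$ and $U_V$, so it is an equivalence. Likewise it preserves the structure sheaf.

The proof of \ref{kernel} applies to algebraic spaces on using \'etale affine charts, and it needs normality only along the curves. All other steps in the proofs of \ref{graph}, \ref{two curves} and \ref{main} are formal or take place over $V$, and so are unchanged.
\end{proof}

\end{document}
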